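\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\re}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}


\title[A short proof of finite variation]{A short proof that affine processes on positive semidefinite matrices have jumps of finite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayerhofer (2012) proved that the jumps of an affine process on the positive semidefinite $d\times d$ matrices have finite variation when $d>1$, as conjectured by Cuchiero, Filipovi\'c, Mayerhofer and Teichmann (2011). We obtain this theorem from a three-line estimate, which rests on the parallelogram law and involves only non-negative functions and positive measures. As a complement, we determine all proper convex cones on which the same conclusion holds.
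\end{abstract}

\maketitle

\section{Introduction}
A stochastically continuous Markov process on a cone is affine if the logarithm of its Laplace transform is an affine function of the starting point. Its jump intensity at the state $x$ then has the form
\[
m(d\xi)+\langle \mu(d\xi),x\rangle .
\]
The constant part $m$ always integrates $\|\xi\|\wedge 1$. How singular the linear part $\mu$ may be at the origin depends on the cone. On $\re_+$, the setting of Kawazu and Watanabe \cite{KW}, it need only integrate $\xi^2\wedge 1$, and the choice
\begin{equation}\label{eq: example}
\mu(d\xi)=\xi^{-2}1_{(0,1]}(\xi)\,d\xi
\end{equation}
produces jumps of infinite variation (see \cite[Section 1]{M}). Such jumps also occur on the state spaces $\re_+^m\times\re^n$ of Duffie, Filipovi\'c and Schachermayer \cite{dfs}.

For the cone $S_d^+$ of positive semidefinite matrices, Cuchiero, Filipovi\'c, Mayerhofer and Teichmann \cite{cfmt} characterized all affine processes. Their conditions require finite variation only at boundary states, and there only in the normal directions. They conjectured that for $d\geq2$ this forces finite variation at all states and in all directions. Mayerhofer \cite[Theorem 3.2]{M} proved the conjecture, and Cuchiero, Keller-Ressel, Mayerhofer and Teichmann \cite{ckmt} carried his argument over to irreducible symmetric cones of dimension greater than two.

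The purpose of this note is a simpler proof of Mayerhofer's theorem (Theorem \ref{th: main}).\footnote{This is the result announced in the title of \cite{M}. Its application to the Fourier--Laplace transform in \cite[Section 4]{M} is not treated here.} Like his, it starts from the characterization in \cite{cfmt}, and the task is to bound the diagonal integrals $\int\xi_{ii}\,\mu_{ii}(d\xi)$ near the origin. In \cite{M} the boundary condition is expanded in coordinates. This brings in the signed integrals $\int\xi_{ij}\,\mu_{ij}(d\xi)$, which are not yet known to exist. The measure is therefore cut off near zero, two boundary estimates are added, and the sum is regrouped into two parts, each non-negative because $\mu$ is $S_d^+$-valued. One part bounds the signed integral, this bound is inserted into the other, and the cut-off is removed.

We avoid the expansion, and with it all of these steps. Our observation is that the \emph{minimum} of two non-negative functions is integrable for every measure which integrates one of them. Together with the parallelogram law, this bounds each diagonal integral directly by three boundary integrals, see \eqref{eq: key}. The test matrices are among those used in \cite{M}, and the concluding change of drift is taken from there.

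Corollary \ref{cor: paths} recovers the semimartingale decomposition of \cite{M}. In Section \ref{sec: cones}, which the main proof does not use, we show that a proper cone admits jumps of infinite variation precisely when it has a half-line as a direct summand.

\section{Notation and the affine property}\label{sec: notation}
The space $S_d$ of real symmetric $d\times d$ matrices carries the scalar product $\langle x,y\rangle=\tr(xy)$ and its norm $\|\cdot\|$. We write $x\preceq y$ for $y-x\in S_d^+$. Since the eigenvalues of $x\in S_d^+$ are non-negative,
\begin{equation}\label{eq: trace}
|x_{ij}|\leq\|x\|\leq\tr(x),\qquad x\in S_d^+ .
\end{equation}
In Sections \ref{sec: notation} and \ref{sec: main}, integrals without a domain extend over $S_d^+\setminus\{0\}$. We fix the truncation function
\[
\chi(\xi):=\frac{\xi}{\max(1,\|\xi\|)} .
\]
It maps $S_d^+$ into itself, and $\|\chi(\xi)\|=\|\xi\|\wedge1$.

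An \emph{$S_d^+$-valued measure} $\mu$ assigns, in a countably additive way, a matrix $\mu(A)\in S_d^+$ to each Borel set $A\subset S_d^+$ which is bounded away from $0$. For $x\in S_d^+$ it defines a positive $\sigma$-finite measure $\langle\mu,x\rangle$ on $S_d^+\setminus\{0\}$, and this measure is increasing in $x$ for the order $\preceq$. For the unit matrix $x$ it is denoted by $\tr(\mu)$.

Let $X$ be a time-homogeneous Markov process on $S_d^+$, not necessarily conservative, with transition kernels $p_t(x,d\xi)$.

\begin{definition}\label{def: affine}
$X$ is \emph{affine} if $t\mapsto p_t(x,\cdot)$ is weakly continuous for each $x$, and there are $\phi(t,u)\in\re_+$ and $\psi(t,u)\in S_d^+$ with
\[
\int_{S_d^+}e^{-\langle u,\xi\rangle}p_t(x,d\xi)=e^{-\phi(t,u)-\langle\psi(t,u),x\rangle},\qquad t\geq0,\quad u,x\in S_d^+ .
\]
\end{definition}

Let $\mathcal S_+$ be the space of rapidly decreasing smooth functions on $S_d^+$ (see \cite[Appendix B]{cfmt}). The only result quoted in the main proof is the following one, for which the conjecture was originally posed.\footnote{As in \cite{M}, our $\mu$ is the finite measure of \cite{cfmt} divided by $\|\xi\|^2\wedge1$.}

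\begin{theorem}[{\cite[Definition 2.3 and Theorem 2.4]{cfmt}}]\label{th: cfmt}
An affine process on $S_d^+$, $d\geq1$, is a Feller process. The domain of its generator $\mathcal A$ contains $\mathcal S_+$, and for $f\in\mathcal S_+$,
\begin{equation}\label{eq: old generator}
\begin{split}
\mathcal Af(x)={}&2\langle\nabla\alpha\nabla f(x),x\rangle+\langle\nabla f(x),b+\widetilde B(x)\rangle-(c+\langle\gamma,x\rangle)f(x)\\
&+\int\big(f(x+\xi)-f(x)\big)\,m(d\xi)\\
&+\int\big(f(x+\xi)-f(x)-\langle\chi(\xi),\nabla f(x)\rangle\big)\langle\mu(d\xi),x\rangle .
\end{split}
\end{equation}
Here $m$ is a Borel measure on $S_d^+\setminus\{0\}$ and
\begin{equation}\label{eq: basic}
\alpha,b,\gamma\in S_d^+,\qquad b\succeq(d-1)\alpha,\qquad c\geq0,\qquad\int(\|\xi\|\wedge1)\,m(d\xi)<\infty .
\end{equation}
Further, $\mu$ is an $S_d^+$-valued measure which integrates $\|\xi\|^2\wedge1$, the map $\widetilde B:S_d\to S_d$ is linear, and
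\begin{equation}\label{eq: boundary}
\int\langle\chi(\xi),u\rangle\langle\mu(d\xi),x\rangle\leq\langle\widetilde B(x),u\rangle<\infty
\quad\text{for $x,u\in S_d^+$ with $\langle x,u\rangle=0$.}
\end{equation}
\end{theorem}

\section{The Main Result and its Proof}\label{sec: main}
We use the truncation-free parameters of \cite[Definition 3.1]{M}.

\begin{definition}\label{def: admissible}
For $d\geq2$, a parameter set $(\alpha,b,B,c,\gamma,m,\mu)$ is \emph{admissible} if
\begin{itemize}
\item $\alpha,b,c,\gamma$ and the Borel measure $m$ on $S_d^+\setminus\{0\}$ satisfy \eqref{eq: basic};
\item $\mu$ is an $S_d^+$-valued measure and $(\|\xi\|\wedge1)\mu(d\xi)$ is finite;
\item $B:S_d\to S_d$ is linear, and $\langle B(x),u\rangle\geq0$ whenever $x,u\in S_d^+$ and $\langle x,u\rangle=0$.
\end{itemize}
\end{definition}

\begin{theorem}[Mayerhofer]\label{th: main}
For every affine process on $S_d^+$, $d\geq2$, there is an admissible parameter set $(\alpha,b,B,c,\gamma,m,\mu)$ such that the generator is given on $\mathcal S_+$ by
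\begin{equation}\label{eq: generator}
\begin{split}
\mathcal Af(x)={}&2\langle\nabla\alpha\nabla f(x),x\rangle+\langle\nabla f(x),b+B(x)\rangle-(c+\langle\gamma,x\rangle)f(x)\\
&+\int\big(f(x+\xi)-f(x)\big)\big(m(d\xi)+\langle\mu(d\xi),x\rangle\big).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Take the parameters of Theorem \ref{th: cfmt}. Each vector $v\in\re^d$ defines a non-negative function $\chi_v:=\langle\chi,vv^\top\rangle$ and a positive measure $\mu_v:=\langle\mu,vv^\top\rangle$ on $S_d^+\setminus\{0\}$. Since $\langle vv^\top,ww^\top\rangle=(v^\top w)^2$, condition \eqref{eq: boundary} gives
\begin{equation}\label{eq: orthogonal}
\int\chi_v\,d\mu_w<\infty\qquad\text{whenever }v\perp w .
\end{equation}

Let $v$ be a unit vector. As $d\geq2$, there is a unit vector $w\perp v$, and then also $v+w\perp v-w$. The parallelogram law
\[
vv^\top+(v\pm2w)(v\pm2w)^\top=2ww^\top+2(v\pm w)(v\pm w)^\top
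\]
shows that
\[
\chi_v\leq2\chi_w+2\chi_{v+w}\qquad\text{and}\qquad\mu_v\leq2\mu_w+2\mu_{v-w}.
\]
Put $g:=\min(\chi_v,2\chi_{v+w})$. Then $\chi_v\leq2\chi_w+g$, whichever term attains the minimum. Hence
\begin{equation}\label{eq: key}
\begin{split}
\int\chi_v\,d\mu_v&\leq2\int\chi_w\,d\mu_v+\int g\,d\mu_v\\
&\leq2\int\chi_w\,d\mu_v+2\int g\,d\mu_w+2\int g\,d\mu_{v-w}\\
&\leq2\int\chi_w\,d\mu_v+2\int\chi_v\,d\mu_w+4\int\chi_{v+w}\,d\mu_{v-w},
\end{split}
\end{equation}
and the last three integrals are finite by \eqref{eq: orthogonal}. With the standard basis $e_1,\dots,e_d$ of $\re^d$, we get from \eqref{eq: trace}
\begin{equation}\label{eq: finite}
\int(\|\xi\|\wedge1)\tr(\mu)(d\xi)\leq\sum_{i,j=1}^d\int\chi_{e_i}\,d\mu_{e_j}<\infty ,
\end{equation}
using \eqref{eq: orthogonal} for $i\neq j$ and \eqref{eq: key} for $i=j$. By \eqref{eq: trace} again, $\tr(\mu)$ dominates the total variation of each entry of $\mu$. So $(\|\xi\|\wedge1)\mu(d\xi)$ is finite.

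We may therefore define the linear map
\[
B(x):=\widetilde B(x)-\int\chi(\xi)\langle\mu(d\xi),x\rangle .
\]
With it, \eqref{eq: boundary} becomes the last condition of Definition \ref{def: admissible}, and \eqref{eq: old generator} becomes \eqref{eq: generator}.
\end{proof}

\subsection{The Decomposition of the Paths}
Let $X$ be the c\`adl\`ag version of a conservative affine process on $S_d^+$, $d\geq2$, with $X_0=x$, and let $\Sigma^\top\Sigma=\alpha$. By \cite[Theorem 2.6]{cfmt}, $X$ is a semimartingale whose jump measure $\mu^X$ has the compensator $\nu(dt,d\xi)=(m(d\xi)+\langle\mu(d\xi),X_t\rangle)dt$, and
\begin{equation}\label{eq: old decomposition}
\begin{split}
X_t={}&x+\int_0^t\Big(b+\int\chi\,dm+\widetilde B(X_s)\Big)ds+X^c_t\\
&+\chi\star(\mu^X-\nu)_t+(\xi-\chi)\star\mu^X_t .
\end{split}
\end{equation}
Here $\star$ denotes integration against a random measure, and
\[
X^c_t=\int_0^t\big(\sqrt{X_s}\,dW_s\,\Sigma+\Sigma^\top dW_s^\top\sqrt{X_s}\big)
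\]
for a $d\times d$ matrix $W$ of standard Brownian motions, on an enlarged probability space if necessary. We recover \cite[Theorem 3.4]{M}.

\begin{corollary}\label{cor: paths}
Almost surely, for all $t\geq0$, we have $\sum_{s\leq t}\|\Delta X_s\|<\infty$ and
\[
X_t=x+\int_0^t\big(b+B(X_s)\big)ds+X_t^c+\sum_{s\leq t}\Delta X_s .
\]
\end{corollary}

\begin{proof}
Let $\tau_n:=\inf\{s\geq0:\|X_s\|>n\}$. By the form of $\nu$, \eqref{eq: basic} and \eqref{eq: finite},
\[
\mathbb E\sum_{s\leq t\wedge\tau_n}(\|\Delta X_s\|\wedge1)\leq t\int(\|\xi\|\wedge1)\big(m+n\tr(\mu)\big)(d\xi)<\infty .
\]
On $[0,t]$ a c\`adl\`ag path is bounded and has finitely many jumps of norm greater than $1$. This proves the first claim. The same estimate permits us to write $\chi\star(\mu^X-\nu)=\chi\star\mu^X-\chi\star\nu$ in \eqref{eq: old decomposition}, which gives the second.
\end{proof}

\section{The jumps of affine processes on general cones}\label{sec: cones}
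It is natural to ask which feature of $\re_+$ is responsible for example \eqref{eq: example}. Let $K$ be a closed convex cone with non-empty interior in a Euclidean space, with $K\cap(-K)=\{0\}$, and let $K^*$ be its dual cone. Integrals now extend over $K\setminus\{0\}$, and $\chi$ is given by the same formula as before. We call $(x,u)\in K\times K^*$ a \emph{boundary pair} if $\langle x,u\rangle=0$.

Affine processes on $K$ are defined through their Laplace transforms on $K^*$, see \cite[Definition 2.1]{ckmt}. We need two facts from \cite[Theorem 2.4]{ckmt}. First, the linear jump coefficient of such a process is a $K^*$-valued measure $\mu$ which integrates $\|\xi\|^2\wedge1$ and satisfies
\begin{equation}\label{eq: boundary K}
\int\langle\chi(\xi),u\rangle\langle\mu(d\xi),x\rangle<\infty\qquad\text{for all boundary pairs }(x,u).
\end{equation}
Second, if $\mu$ is such a measure and the integrals \eqref{eq: boundary K} all vanish, then there is an affine process with linear jump coefficient $\mu$ and all other parameters zero.

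We say that $K$ \emph{splits off a half-line} if $K=\re_+e+(K\cap H)$ for some linear hyperplane $H$ and some $e\in K\setminus H$.

\begin{theorem}\label{th: cones}
The linear jump coefficient of every affine process on $K$ integrates $\|\xi\|\wedge1$ if and only if $K$ does not split off a half-line.
\end{theorem}

\begin{proof}
Suppose that $K$ does not split off a half-line. We claim that for all non-zero $\xi\in K$ and $\eta\in K^*$, some boundary pair satisfies $\langle\xi,u\rangle\langle\eta,x\rangle>0$.\footnote{In the terminology of Gowda and Tao \cite{GT}, the map $x\mapsto\langle\eta,x\rangle\xi$ is not Lyapunov-like on $K$. We claim no novelty for this fact of convex geometry.} For $z$ in the interior of $K$, let $t>0$ be maximal with $x:=z-t\xi\in K$. It exists because $K$ is closed and $-\xi\notin K$. A supporting hyperplane at $x\in\partial K$ yields a boundary pair $(x,u)$ with $u\neq0$, and $t\langle\xi,u\rangle=\langle z,u\rangle>0$. If the claim failed, we would have $\langle\eta,x\rangle=0$ for every such $z$. Then $t\langle\eta,\xi\rangle=\langle\eta,z\rangle>0$, so $\xi\notin\eta^\perp$. The closed subset $\re_+\xi+(K\cap\eta^\perp)$ of $K$ would contain the interior of $K$ and hence equal $K$, a contradiction.

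By compactness, finitely many boundary pairs $(x_k,u_k)$ serve for all unit vectors $\xi\in K$ and $\eta\in K^*$. By homogeneity, there is a constant $C$ with
\[
\|\xi\|\,\|\eta\|\leq C\sum_k\langle\xi,u_k\rangle\langle\eta,x_k\rangle,\qquad\xi\in K,\quad\eta\in K^*.
\]
Fix an interior point $z$ of $K$. The $\sigma$-finite measure $\rho:=\langle\mu,z\rangle$ dominates $\mu$, so $\mu(d\xi)=h(\xi)\rho(d\xi)$ for a density $h$. Testing against a countable dense subset of $K$ shows that $h\in K^*$ almost everywhere. Thus \eqref{eq: boundary K} gives
\[
\int\|\chi(\xi)\|\,\|h(\xi)\|\,\rho(d\xi)\leq C\sum_k\int\langle\chi(\xi),u_k\rangle\langle\mu(d\xi),x_k\rangle<\infty ,
\]
as required.

Conversely, let $K=\re_+e+(K\cap\eta^\perp)$ with $\langle\eta,e\rangle=1$. Then $\eta\in K^*$, and $x-\langle\eta,x\rangle e\in K$ for all $x\in K$. Every boundary pair therefore satisfies
\[
0\leq\langle e,u\rangle\langle\eta,x\rangle\leq\langle x,u\rangle=0 .
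\]
We place example \eqref{eq: example} on the ray through $e$ by setting $\mu(A):=\eta\int_0^11_A(se)s^{-2}ds$. This measure integrates $\|\xi\|^2\wedge1$, and all the integrals \eqref{eq: boundary K} vanish. So it belongs to an affine process on $K$, but it does not integrate $\|\xi\|\wedge1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{cfmt}
C.~Cuchiero, D.~Filipovi\'c, E.~Mayerhofer and J.~Teichmann,
\emph{Affine processes on positive semidefinite matrices},
Ann. Appl. Probab. \textbf{21} (2011), 397--463.

\bibitem{ckmt}
C.~Cuchiero, M.~Keller-Ressel, E.~Mayerhofer and J.~Teichmann,
\emph{Affine processes on symmetric cones},
J. Theoret. Probab. \textbf{29} (2016), 359--422. Numbering as in arXiv:1112.1233.

\bibitem{dfs}
D.~Duffie, D.~Filipovi\'c and W.~Schachermayer,
\emph{Affine processes and applications in finance},
Ann. Appl. Probab. \textbf{13} (2003), 984--1053.

\bibitem{GT}
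M.~S.~Gowda and J.~Tao,
\emph{On the bilinearity rank of a proper cone and Lyapunov-like transformations},
Math. Program. \textbf{147} (2014), 155--170.

\bibitem{KW}
K.~Kawazu and S.~Watanabe,
\emph{Branching processes with immigration and related limit theorems},
Theory Probab. Appl. \textbf{16} (1971), 36--54.

\bibitem{M}
E.~Mayerhofer,
\emph{Affine processes on positive semidefinite $d\times d$ matrices have jumps of finite variation in dimension $d>1$},
Stochastic Process. Appl. \textbf{122} (2012), 3445--3459. Numbering as in arXiv:1104.0784.

\end{thebibliography}

\end{document}
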